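\documentclass[aps,preprint,eqsecnum,amssymb,amsmath]{revtex4-1}
\newcommand{\media}[1]{\left\langle #1 \right\rangle}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\title{The bound particle as the extremal conductor between two thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat transferred through a classical system with an arbitrary confining potential and any number of degrees of freedom, driven by two Langevin reservoirs. We prove that its cumulant generating function lies between zero and the function found by Derrida and Brunet for a single free particle. The bound depends only on the temperatures and the total damping constants, and it follows from an inequality valid at all times. It is attained for every potential when the reservoirs act on the same degrees of freedom. In that case we also prove the full large deviation principle, tails included, which settles the potential independence conjectured by Fogedby and Imparato. No ergodicity is assumed.
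\end{abstract}

\maketitle

\section{\label{intro}Introduction}

The heat that a small system exchanges with its surroundings is a random quantity, and its distribution has become a central object in non-equilibrium statistical mechanics. The fluctuation theorems \cite{Gallavotti95,Kurchan98,Lebowitz99,Seifert05} impose a symmetry on this distribution whatever the interactions may be. They do not fix the size of the fluctuations. It is therefore natural to ask how far the heat statistics can be changed by the choice of potential once the reservoirs are given.

Consider two reservoirs with temperatures $T_i=1/\beta_i$ and damping constants $\Gamma_i$, and let $Q$ be the heat drawn from reservoir 1 in time $t$. At long times one expects
\begin{equation}
\media{e^{\lambda Q}}\sim e^{t\mu(\lambda)},\qquad P(Q\approx qt)\sim e^{tF(q)},
\end{equation}
where $\mu$ is the cumulant generating function and $F$ the large deviation function. With $\epsilon=\beta_2-\beta_1$, the Gallavotti-Cohen symmetry reads $\mu(\lambda)=\mu(-\epsilon-\lambda)$. For one free particle in contact with both reservoirs, Derrida and Brunet \cite{Derrida05} found
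\begin{equation}
\mu_0(\lambda)=\frac{\Gamma-\Omega}{2},\qquad
\Omega=\sqrt{\Gamma^2-4\Gamma_1\Gamma_2f},\qquad
f=T_1T_2\lambda(\lambda+\epsilon),
\label{db}
\end{equation}
where $\Gamma=\Gamma_1+\Gamma_2$. The corresponding mean current is
\begin{equation}
J_0=\mu_0'(0)=\frac{\Gamma_1\Gamma_2}{\Gamma}(T_1-T_2).
\end{equation}
Visco \cite{Visco06} showed that fluctuations of the initial and final energy can replace the tails of $F$ by straight lines.

Fogedby and Imparato \cite{Fogedby11} showed that a harmonic trap leaves (\ref{db}) unchanged, and on the basis of simulations with quartic traps they proposed that this is so for any potential. The prefactor for the harmonic trap was computed by Sabhapandit \cite{Sabhapandit12}. Earlier, Farago \cite{Farago02} had found by path integral methods that the power injected into a particle by a single noise source has a large deviation function insensitive to a pinning potential.

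For harmonic networks, $\mu$ is an integral over a transmission coefficient \cite{Saito11,Kundu11,Fogedby12}, and large deviation principles including the boundary terms have been proved \cite{Jaksic17,Damak20}. Much less is known for nonlinear systems. Rey-Bellet and Thomas \cite{ReyBellet02} proved the existence and symmetry of $\mu$ on an interval for a class of anharmonic chains, without a formula. Ge \cite{Ge26} has recently proved a full large deviation principle for entropy production, but for nondegenerate noise, which excludes inertial dynamics. The general bounds on currents in Refs.~\cite{Shiraishi16,Dechant18a,Dechant18b} involve the entropy production, which itself depends on the potential.

Here we show that (\ref{db}) is an extremal law. For any confining potential, any number of particles, and any placement of the reservoirs,
\begin{equation}
\min\{0,\mu_0(\lambda)\}\le\mu(\lambda)\le\max\{0,\mu_0(\lambda)\},
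\qquad -\beta_2<\lambda<\beta_1.
\label{main}
\end{equation}
We prove this as a finite time inequality, so it holds for the upper and lower limits defining $\mu$ even where these are not known to agree. To our knowledge the bound is new. When the two reservoirs act on the same degrees of freedom we prove that $\mu=\mu_0$ for every potential, and we determine $F(q)$ for all $q$. When they do not, the mean current in a regular steady state falls strictly short of $J_0$.

The model is defined in Sec.~\ref{model}. In Sec.~\ref{analysis} we derive two exact identities and deduce from them the bounds, the heat distribution, and the condition for equality. Section~\ref{appl} contains applications and Sec.~\ref{disc} our conclusions.

\section{\label{model}Model}

The system has $n$ coordinates $u$, each on a line or a circle, and momenta $p$. The masses are scaled to one. We write $x=(u,p)$ and $H=p^2/2+V(u)$. We assume only that $V$ is twice continuously differentiable, that $V\ge0$, and that
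\begin{equation}
Z(\beta)=\int dx\,e^{-\beta H}<\infty\quad\text{for all }\beta>0.
\label{conf}
\end{equation}
The Gibbs density is $\pi_\beta=e^{-\beta H}/Z(\beta)$.

Reservoir $i$ has damping matrix $\Gamma_iG_i$, where $\Gamma_i>0$ and $G_i$ is a constant symmetric nonnegative matrix with $\tr G_i=1$. With independent standard Wiener processes $W_1,W_2$, the equations of motion are
\begin{equation}
du=p\,dt,\qquad
dp=-\nabla V\,dt+\sum_{i=1}^2\left[-\Gamma_iG_ip\,dt+(2\Gamma_iT_iG_i)^{1/2}dW_i\right].
\label{eom}
\end{equation}
We speak of a \emph{common contact} if $G_1=G_2$. The bound particle of Ref.~\cite{Fogedby11} is the case $n=1$, and the free particle is obtained with $V=0$ on a circle. For a chain heated at its ends, $G_1$ and $G_2$ project on the first and last particle.

The heat $Q_i$ is the work done by the force of reservoir $i$, taken as a Stratonovich integral. In It\^o form,
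\begin{eqnarray}
Q_i&=&\Gamma_iT_it-\Gamma_iR_i+M_i,\label{heat}\\
R_i&=&\int_0^tp\cdot G_ip\,ds,\qquad M_i=\int_0^tp\cdot(2\Gamma_iT_iG_i)^{1/2}dW_i.
\end{eqnarray}
The local martingale $M_i$ has quadratic variation $2\Gamma_iT_iR_i$. Writing $H_t=H(x_t)$, energy conservation reads $Q_1+Q_2=H_t-H_0$. We set
\begin{equation}
Q=Q_1,\qquad D=\Gamma_1T_1+\Gamma_2T_2,\qquad Y=R_1-R_2.
\end{equation}
The functional $Y$ measures the difference in kinetic energy between the contacts, and it vanishes for a common contact. The characteristic function for an initial density $\nu$ is $C_\nu(\lambda,t)=\media{e^{\lambda Q}}_\nu$.

Throughout, $\lambda$ lies between the zeros $\lambda_-<0<\lambda_+$ of $\Omega$. There $\mu_0$ is strictly convex and has the sign of $f$, and $\mu_0'\to\pm\infty$ at $\lambda_\pm$. Since
\begin{equation}
1-f=T_1T_2(\beta_1-\lambda)(\beta_2+\lambda),
\label{onef}
\end{equation}
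the interval in (\ref{main}) is the set where $f<1$. It is contained in $(\lambda_-,\lambda_+)$ because $\Gamma^2\ge4\Gamma_1\Gamma_2$.

\section{\label{analysis}Analysis}

We compare (\ref{eom}) with two auxiliary processes that have the same potential and the same noise. One has total damping $\Omega$ and the other $-\Omega$. Conservation of probability for the first and the change of phase space volume for the second give two identities in which the potential does not affect the growth rate.

\subsection{\label{damping}Change of damping}

Replace the total damping matrix in (\ref{eom}) by any constant symmetric matrix $K$, keeping the noise, and denote averages from the initial point $x$ by $\media{\cdots}^K_x$. The drift of $H$ is $D-p\cdot Kp\le D+2\|K\|H$. Hence $e^{-kt}(1+H_t)$ is a nonnegative supermartingale for large $k$. It follows that $H$, $p$, and $u$ are almost surely bounded on bounded time intervals, so the solution exists for all times, whatever the sign of $K$.

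For real $y_1,y_2$ consider the exponential local martingale
\begin{equation}
\exp\sum_i\left[y_iM_i-y_i^2\Gamma_iT_iR_i\right]
=\exp\sum_i\left[y_iQ_i-y_i\Gamma_iT_it+\Gamma_iy_i(1-T_iy_i)R_i\right].
\label{girs}
\end{equation}
By Girsanov's theorem \cite{Karatzas91}, weighting the paths by (\ref{girs}) replaces the damping $\Gamma_iG_i$ by $(1-2T_iy_i)\Gamma_iG_i$ and leaves the noise strength unchanged. To see that the weight has mean one, stop when $H$ reaches a level $m$. The weight of the paths not stopped by time $t$ is the probability that the modified process has not reached $m$, which tends to one as $m\to\infty$.

We take $y_1=\lambda+z$ and $y_2=z$, so that $\sum_iy_iQ_i=\lambda Q+z(H_t-H_0)$. The coefficients of $R_1$ and $R_2$ in (\ref{girs}) are opposite when $z$ is a root of
\begin{equation}
\Pi(z)=\Gamma_1(\lambda+z)[T_1(\lambda+z)-1]+\Gamma_2z(T_2z-1)=D(z-\alpha)(z-\bar\alpha).
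\label{poly}
\end{equation}
The discriminant is $\Omega^2$, and the roots are
\begin{equation}
\alpha=\frac{\mu_0-\lambda\Gamma_1T_1}{D},\qquad
\bar\alpha=\frac{\Gamma-\mu_0-\lambda\Gamma_1T_1}{D},\qquad
\tilde\beta\equiv\bar\alpha-\alpha=\frac{\Omega}{D}.
\label{roots}
\end{equation}
With $c=\Gamma_2\alpha(1-T_2\alpha)$ and $\bar c=\Gamma_2\bar\alpha(1-T_2\bar\alpha)$, the two weights are
\begin{eqnarray}
\mathcal M&=&\exp\left[\lambda Q+\alpha(H_t-H_0)-cY-\mu_0t\right],\label{mplus}\\
\bar{\mathcal M}&=&\exp\left[\lambda Q+\bar\alpha(H_t-H_0)-\bar cY-(\mu_0+\Omega)t\right].\label{mminus}
\end{eqnarray}
The modified damping matrix has trace $\Gamma-2\sum_i\Gamma_iT_iy_i$. This equals $\Omega$ for $\mathcal M$ and $-\Omega$ for $\bar{\mathcal M}$. Our first identity is $\media{\mathcal M}_x=1$.

The range of $\lambda$ appropriate to an initial inverse temperature $\beta_0>0$ will turn out to be
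\begin{equation}
\Lambda(\beta_0)=\{\lambda\in(\lambda_-,\lambda_+):\ \alpha(\lambda)<\beta_0,\ \bar\alpha(\lambda)>0\}.
\label{dom}
\end{equation}
Since $\alpha$ is convex with $\alpha(0)=0$ and $\bar\alpha$ is concave with $\bar\alpha(0)=\Gamma/D$, this is an open interval containing the origin. We note that
\begin{equation}
\Pi(0)=\Gamma_1T_1\lambda(\lambda-\beta_1),\qquad
\Pi(\beta_2)=\Gamma_1T_1(\lambda+\beta_2)(\lambda+\epsilon).
\label{values}
\end{equation}
Thus $\bar\alpha$ can vanish only at $\lambda=\beta_1$, where the roots are $0$ and $(\Gamma_2-\Gamma_1)/D$. At $\lambda=-\epsilon$ one finds $\bar\alpha=\beta_2>\alpha$. Hence $\alpha=\beta_2$ is possible only at $\lambda=-\beta_2$, where the roots are $\beta_2$ and $\beta_2+(\Gamma_1-\Gamma_2)/D$. Consequently
\begin{equation}
\Lambda(\beta_2)=
\begin{cases}(-\beta_2,\beta_1),&\Gamma_1\ge\Gamma_2,\\ (\lambda_-,\lambda_+),&\Gamma_1<\Gamma_2.\end{cases}
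\label{dom2}
\end{equation}

\subsection{\label{volume}Phase space volume}

For a nonnegative functional $\Phi$ of the path on $[0,t]$, let $\hat\Phi$ be its value on the reversed path $(u_{t-s},-p_{t-s})$. We claim that
\begin{equation}
\int dx\,\media{\Phi}^K_x=e^{t\,\tr K}\int dx\,\langle\hat\Phi\rangle^{-K}_x.
\label{dual}
\end{equation}
Fix a realization of the integrated noise $B_s=\sum_i(2\Gamma_iT_iG_i)^{1/2}W_i(s)$. Then $(u,p-B)$ solves an ordinary differential equation whose vector field is $C^1$ in phase space and has divergence $-\tr K$. The map $x_0\mapsto x_t$ is therefore a diffeomorphism with Jacobian $e^{-t\,\tr K}$, from the open set of points whose forward solution exists on $[0,t]$ onto the open set of points whose backward solution does.

The reversed path solves the equation with damping $-K$ and noise $B_t-B_{t-s}$, which has the same law as $B_s$. Neither equation explodes, so by Fubini's theorem both open sets have null complement for almost every realization. Changing variables from $x_0$ to $(u_t,-p_t)$ and averaging over the noise gives (\ref{dual}).

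In particular, $\int dx\,\media{g(x_t)}^K_x=e^{t\,\tr K}$ for any probability density $g$. We apply this to the process defined by $\bar{\mathcal M}$, for which $\tr K=-\Omega$. For probability densities $g>0$ and $\rho$, put
\begin{equation}
\mathcal N=\frac{g(x_t)}{\rho(x_0)}\exp\left[\lambda Q+\bar\alpha(H_t-H_0)-\bar cY-\mu_0t\right].
\label{ndef}
\end{equation}
We obtain the second identity,
\begin{equation}
\media{\mathcal N}_\rho=1\quad\text{if $\rho>0$ almost everywhere},
\label{second}
\end{equation}
while $\media{\mathcal N}_\rho\le1$ for any $\rho$. At $\lambda=-\epsilon$ we have $\bar\alpha=\beta_2$ and $\bar c=\mu_0=0$, and (\ref{second}) is the integral fluctuation theorem \cite{Seifert05}. With $\rho=g=\pi_{\beta_2}$ it reduces to the known relation \cite{Cuetara14,Fogedby14}
\begin{equation}
C_{\pi_{\beta_2}}(-\epsilon,t)=1.
\label{ift}
\end{equation}

\subsection{\label{bounds}General contacts}

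The weights $\mathcal M$ and $\mathcal N$ contain the same combination $\lambda Q-\mu_0t$ but different multiples of $Y$. We eliminate $Y$ by taking a weighted geometric mean. Applying Jensen's inequality to $(\mathcal N/\mathcal M)^b$, with the paths weighted by $\mathcal M$, we have
\begin{equation}
\media{\mathcal M^{1-b}\mathcal N^{\,b}}_\rho\
\begin{cases}\le1,&0<b<1,\\ \ge1,&b<0\text{ or }b>1.\end{cases}
\label{jensen}
\end{equation}
For $b>1$ we require $\rho>0$ almost everywhere.

Let $\lambda\in\Lambda(\beta_2)$, with $f\ne0,1$ and, for the moment, $\lambda\ne-\epsilon/2$. Then
\begin{equation}
S\equiv\beta_2-\alpha-\bar\alpha=\Gamma_1T_1(\epsilon+2\lambda)/D\ne0,
\end{equation}
and $c-\bar c=-\Gamma_2T_2\tilde\beta S$. The condition $(1-b)c+b\bar c=0$ is solved by
\begin{equation}
b=-\frac{\alpha(\beta_2-\alpha)}{\tilde\beta S},\qquad
1-b=\frac{\bar\alpha(\beta_2-\bar\alpha)}{\tilde\beta S}.
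\label{bdef}
\end{equation}
From (\ref{poly}), (\ref{values}), and (\ref{onef}),
\begin{equation}
b(1-b)=-\frac{\Pi(0)\Pi(\beta_2)}{(\Omega S)^2}
=\left(\frac{\Gamma_1}{T_2\Omega S}\right)^2f(1-f).
\label{sign}
\end{equation}
Hence $0<b<1$ exactly when $0<f<1$. This decides the direction of the inequality.

It remains to remove the boundary terms. The coefficient of $H_t-H_0$ in the geometric mean is
\begin{equation}
a=\alpha+b\tilde\beta=-\frac{\alpha\bar\alpha}{S}=\frac{\lambda(\beta_1-\lambda)}{\epsilon+2\lambda},
\label{adef}
\end{equation}
so that
\begin{equation}
\mathcal M^{1-b}\mathcal N^{\,b}=e^{\lambda Q-\mu_0t}\,
\frac{e^{aH_t}g(x_t)^b}{e^{aH_0}\rho(x_0)^b}.
\label{mean}
\end{equation}
Using $\beta_2-a=(\beta_2-\alpha)(\beta_2-\bar\alpha)/S$, we find that
\begin{equation}
\beta'\equiv\frac ab=\tilde\beta\,\frac{\bar\alpha}{\beta_2-\alpha},\qquad
\beta''\equiv\frac{\beta_2-a}{1-b}=\tilde\beta\,\frac{\beta_2-\alpha}{\bar\alpha}
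\label{betas}
\end{equation}
are both positive on $\Lambda(\beta_2)$. We choose $g=\pi_{\beta'}$, which turns the numerator in (\ref{mean}) into the constant $Z(\beta')^{-b}$. Given an initial density $\nu$, we choose
\begin{equation}
\rho=\frac{(\nu e^{aH})^{1/(1-b)}}{I_\nu},\qquad I_\nu=\int dx\,(\nu e^{aH})^{1/(1-b)},
\end{equation}
assuming that $I_\nu$ is finite. For $b>1$ this assumption forces $\rho>0$ almost everywhere. Since $\rho^{1-b}e^{-aH}=\nu I_\nu^{b-1}$, the average in (\ref{jensen}) equals $C_\nu(\lambda,t)e^{-\mu_0t}/A_\nu$, where
\begin{equation}
A_\nu=Z(\beta')^bI_\nu^{1-b}.
\label{anu}
\end{equation}
For $\nu=\pi_{\beta_2}$ the integral always converges, and the constant is
\begin{equation}
A=\frac{Z(\beta')^bZ(\beta'')^{1-b}}{Z(\beta_2)}.
\label{aconst}
\end{equation}

For this initial state the characteristic function is convex in $\lambda$ and, by (\ref{ift}), equals one at both zeros of $f$. If $\epsilon\neq0$ it is therefore at most one between the zeros and at least one outside them. If $\epsilon=0$, then $\media{Q}=0$ in this stationary state and Jensen's inequality gives the lower bound one.

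Finally, let $\epsilon\ne0$ and $\lambda\to-\epsilon/2$. As $b=(\beta_2-\beta'')/(\beta'-\beta'')$, the quantity $\ln[AZ(\beta_2)]$ is the value at $\beta_2$ of the secant of $\ln Z$ through $\beta'$ and $\beta''$. In the limit the secant becomes a tangent. Thus $A$ has a finite positive limit, and the inequality extends to this point by continuity. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Let $V$, $G_1$, and $G_2$ be as in Sec.~\ref{model}, and let the system start in equilibrium with reservoir 2. For all $t\ge0$ and all $\lambda$ in the interval (\ref{dom2}),}
\begin{equation}
\begin{aligned}
Ae^{t\mu_0(\lambda)}\le{}&\media{e^{\lambda Q}}\le1&&\text{if } f<0,\\
1\le{}&\media{e^{\lambda Q}}\le Ae^{t\mu_0(\lambda)}\qquad&&\text{if } 0<f<1,\\
Ae^{t\mu_0(\lambda)}\le{}&\media{e^{\lambda Q}}&&\text{if } f>1,
\end{aligned}
\label{res1}
\end{equation}
\emph{where the constant $A\in(0,\infty)$ is given by (\ref{aconst}) and does not depend on $t$. In particular (\ref{main}) holds. For any other initial density and $\lambda\ne-\epsilon/2$, the three inequalities containing $A$ hold with $A_\nu$ in place of $A$, provided that $I_\nu<\infty$.}
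\medskip

The last condition is mild. Suppose that $T_1\ge T_2$ and $\nu\le\text{const}\cdot e^{-\beta_1H/2}$. For $0<\lambda<\beta_1$ we have $0<b<1$ and $a<\beta_1/2$. For $-\epsilon/2<\lambda<0$ we have $a<0$, and hence $b<0$. In both ranges $I_\nu<\infty$, so the bounds by $\mu_0$ apply there to any steady state obeying this estimate.

\subsection{\label{common}Common contact}

We now set $G_1=G_2=G$, so that $R_1=R_2=R$ and $Y=0$. The matrix $G$ may be singular, and the dynamics need not be ergodic. The initial density is $\pi_{\beta_0}$ with any $\beta_0>0$. The choice $\beta_0=\Gamma/D$ gives the stationary state.

\subsubsection{The characteristic function}

The weights $\mathcal M$ and $\bar{\mathcal M}$ now produce the dampings $\Omega G$ and $-\Omega G$, with noise covariance $2DG$. The density of the second path law with respect to the first is
\begin{equation}
\bar{\mathcal M}/\mathcal M=\exp[\tilde\beta(H_t-H_0)-\Omega t].
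\label{ratio}
\end{equation}
Let $\tilde P$ be the law obtained by weighting with $\mathcal M$ and drawing $x_0$ from $\pi_{\tilde\beta}$, and denote its averages by $\media{\cdots}_\sim$. Equations (\ref{dual}) and (\ref{ratio}) give $\media{\Phi}_\sim=\langle\hat\Phi\rangle_\sim$. Thus $\tilde P$ is a stationary equilibrium process, invariant under time reversal. The physical law $P$ is recovered from
\begin{equation}
\frac{dP}{d\tilde P}=\frac{Z(\tilde\beta)}{Z(\beta_0)}
\exp\left[\mu_0t-\lambda Q+(\bar\alpha-\beta_0)H_0-\alpha H_t\right],
\label{change}
\end{equation}
and therefore
\begin{equation}
\media{e^{\lambda Q}}=e^{t\mu_0}\frac{Z(\tilde\beta)}{Z(\beta_0)}
\media{e^{(\bar\alpha-\beta_0)H_0-\alpha H_t}}_\sim.
\label{exact}
\end{equation}

The exponent in the last average is at most $\sigma\max(H_0,H_t)$, where $\sigma$ is the sum of the positive parts of $\bar\alpha-\beta_0$ and $-\alpha$. The number $\sigma$ is one of $0$, $\bar\alpha-\beta_0$, $-\alpha$, and $\tilde\beta-\beta_0$. For $\lambda\in\Lambda(\beta_0)$ each of these is smaller than $\tilde\beta$. Both $x_0$ and $x_t$ have density $\pi_{\tilde\beta}$. Using $e^{\sigma\max(H_0,H_t)}\le e^{\sigma H_0}+e^{\sigma H_t}$ for the upper bound and Jensen's inequality for the lower bound, we get
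\begin{equation}
\frac{Z(\tilde\beta)}{Z(\beta_0)}e^{(\tilde\beta-\beta_0)\media{H_0}_\sim}
\le e^{-t\mu_0}\media{e^{\lambda Q}}\le\frac{2Z(\tilde\beta-\sigma)}{Z(\beta_0)}.
\label{twosided}
\end{equation}
Hence $\mu=\mu_0$ on $\Lambda(\beta_0)$ for every potential.

\subsubsection{Large energy at one end of the path}

An endpoint of $\Lambda(\beta_0)$ may lie inside $(\lambda_-,\lambda_+)$, and then (\ref{twosided}) alone does not determine the tails of $F$. We need the probability that an energy of order $t$ is present at one end of the path. Fix any $\lambda\in(\lambda_-,\lambda_+)$. For $h\ge0$ and $\delta>0$ define the event
\begin{equation}
E_t=\left\{H_0\le\delta t,\ \ |H_t-ht|\le\delta t,\ \ |\Omega R-(D+h)t|\le\delta t\right\}.
\end{equation}
We shall show that
\begin{equation}
\liminf_{t\to\infty}t^{-1}\ln\tilde P(E_t)\ge-\tilde\beta h.
\label{exc}
\end{equation}
The energy is supplied by reversing the damping during a short final interval.

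First let $h>0$ and $0<\eta<h$. Consider the process with damping $-\Omega G$ started from $\pi_{\tilde\beta}$, and call its energy $\mathcal E_s$. By (\ref{dual}) its density at time $s$ is at most $e^{-\Omega s}/Z(\tilde\beta)$. The volume of $\{H\le ht\}$ is at most $Z(\zeta)e^{\zeta ht}$ for every $\zeta>0$. Taking $\zeta<\Omega\eta/2h$, we find
\begin{equation}
\text{Prob}(\mathcal E_{\eta t/2}\le ht)\le\frac{Z(\zeta)}{Z(\tilde\beta)}e^{(\zeta h-\Omega\eta/2)t}\to0.
\end{equation}
Also $\text{Prob}(\mathcal E_0\ge ht)\to0$. With probability tending to one, the energy therefore hits the level $ht$ before time $\eta t/2$.

Within the window $|\mathcal E-ht|\le\eta t$ we have $p\cdot Gp\le4ht$. There the drift of $\mathcal E$ lies between $0$ and $D+4\Omega ht$, and its quadratic variation grows at a rate at most $8Dht$. During a time $\theta=\eta/(16\Omega h)$ after the hit, the drift contributes less than $\eta t/2$ for large $t$. By Doob's inequality the martingale part, stopped on leaving the window, reaches $\eta t/2$ with probability $O(1/t)$. The mean time spent in the window during $[0,\eta t]$ is thus at least $\theta/2$ for large $t$. Consequently there is a deterministic time $s=s(t)\le\eta t$ with
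\begin{equation}
\text{Prob}(|\mathcal E_s-ht|\le\eta t)\ge\theta/(2\eta t).
\label{window}
\end{equation}
For $h=0$ we take $s=0$, and the probability in (\ref{window}) tends to one.

Let $\hat P$ be the law that follows $\tilde P$ on $[0,t-s]$ and has damping $-\Omega G$ on $[t-s,t]$. Under $\hat P$, both $x_0$ and $x_{t-s}$ have density $\pi_{\tilde\beta}$, and $H_t$ is distributed as $\mathcal E_s$. The energy balances on the two intervals combine to give
\begin{equation}
\Omega R=Dt+H_t+H_0-2H_{t-s}-2Ds+m,
\label{balance}
\end{equation}
where $m$ is a continuous local martingale with quadratic variation $2DR$. Since $\exp[\eta(\pm m-\eta R)/D]$ has mean at most one,
\begin{equation}
\hat P\left(|m|>\eta R+\eta t\right)\le2e^{-\eta^2t/D}.
\end{equation}
The events $H_0>\eta t$ and $H_{t-s}>\eta t$ are also exponentially unlikely.

Removing these three events from $\{|H_t-ht|\le\eta t\}$ leaves, by (\ref{window}), an event of probability at least $\text{const}/t$. On it, (\ref{balance}) gives $|\Omega R-(D+h)t|\le(4+2D)\eta t+\eta R$, so it is contained in $E_t$ when $\eta$ is small enough. On the same event, (\ref{ratio}) gives
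\begin{equation}
\frac{d\tilde P}{d\hat P}=e^{\Omega s-\tilde\beta(H_t-H_{t-s})}\ge e^{-\tilde\beta(h+\eta)t}.
\end{equation}
Letting $t\to\infty$ and then $\eta\to0$ proves (\ref{exc}). By time reversal, the same estimate holds for the event $E_t'$ in which $H_0$ and $H_t$ are interchanged.

\subsubsection{The heat distribution}

Put $w=\Gamma_1T_1/D$, and let $\tilde W_1,\tilde W_2$ be the Wiener processes driving the system under $\tilde P$. The motion depends only on $x_0$ and $\sqrt w\,\tilde W_1+\sqrt{1-w}\,\tilde W_2$. It is thus independent of $W'=\sqrt{1-w}\,\tilde W_1-\sqrt w\,\tilde W_2$. Writing (\ref{heat}) with the modified damping constants, we obtain
\begin{equation}
Q=w(H_t-H_0)+\tilde\beta\mu_0'R+\sqrt{2Dw(1-w)}\int_0^tp\cdot G^{1/2}dW'.
\label{split}
\end{equation}
Here we have used
\begin{equation}
w\Omega-\Gamma_1+2\Gamma_1T_1(\lambda+\alpha)=\Gamma_1\Gamma_2f'/D=\tilde\beta\mu_0'.
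\end{equation}
Given the path, the last term in (\ref{split}) is a centered Gaussian variable with variance $2Dw(1-w)R$. On $E_t$ or $E_t'$ this variance is $O(t)$, so the term is smaller than $\delta t$ in modulus with conditional probability tending to one.

From (\ref{roots}), $\alpha'=\mu_0'/D-w$ and $-\bar\alpha'=\mu_0'/D+w$. Up to errors of order $\delta$, we then have $Q/t=\mu_0'-h\bar\alpha'$ on $E_t$ and $Q/t=\mu_0'+h\alpha'$ on $E_t'$. Define
\begin{equation}
\underline F(q)=\lim_{\delta\to0}\liminf_{t\to\infty}t^{-1}\ln P(|Q/t-q|<\delta).
\end{equation}
Combining (\ref{change}) and (\ref{exc}), we find for every $h\ge0$
\begin{eqnarray}
\underline F(q)&\ge&\mu_0-\lambda q-h\bar\alpha\qquad\qquad\ \ \text{at } q=\mu_0'-h\bar\alpha',\label{low1}\\
\underline F(q)&\ge&\mu_0-\lambda q-h(\beta_0-\alpha)\qquad\text{at } q=\mu_0'+h\alpha'.\label{low2}
\end{eqnarray}

We compare these bounds with
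\begin{equation}
F(q)=\inf_{\lambda\in\Lambda(\beta_0)}\left[\mu_0(\lambda)-\lambda q\right].
\label{rate}
\end{equation}
If $q=\mu_0'(\lambda)$ for some $\lambda\in\Lambda(\beta_0)$, the choice $h=0$ gives $\underline F(q)\ge F(q)$. Otherwise the infimum is reached at an endpoint $\ell$ of $\Lambda(\beta_0)$. This endpoint lies inside $(\lambda_-,\lambda_+)$, because $\mu_0'$ diverges at $\lambda_\pm$. Moreover $q-\mu_0'(\ell)$ is zero or has the sign of $\ell$. There are two cases.

If $\bar\alpha(\ell)=0$, concavity and $\bar\alpha(0)>0$ imply that $-\bar\alpha'(\ell)$ is nonzero and has the sign of $\ell$. Then $q$ is reached in (\ref{low1}) with $\lambda=\ell$ and some $h\ge0$. If $\alpha(\ell)=\beta_0$, convexity and $\alpha(0)=0$ imply the same for $\alpha'(\ell)$, and $q$ is reached in (\ref{low2}). In either case the term proportional to $h$ vanishes, and $\underline F(q)\ge\mu_0(\ell)-\ell q=F(q)$.

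This is the large deviation lower bound for open sets. For the upper bound, Markov's inequality and (\ref{twosided}) give $\limsup t^{-1}\ln P(Q\ge qt)\le F(q)$ for $q\ge J_0$, and likewise for $P(Q\le qt)$ when $q\le J_0$. Since $F$ is concave with its maximum at $J_0$, the bound for all closed sets follows.

\medskip\noindent\textbf{Result 2.} \emph{For a common contact, any potential as in Sec.~\ref{model}, and the initial density $\pi_{\beta_0}$, we have $\ln\media{e^{\lambda Q}}=t\mu_0(\lambda)+O(1)$ for each $\lambda\in\Lambda(\beta_0)$. Moreover, $Q/t$ satisfies the full large deviation principle with speed $t$ and rate function $-F$, given by (\ref{rate}). This function does not depend on $V$, $n$, or $G$.}

\subsection{\label{current}The mean current}

We return to general contacts and ask when the bound can be saturated. Let $T_1\ne T_2$. Suppose that $\nu$ is a stationary density which is \emph{regular}, by which we mean positive and $C^2$, with $\int dx\,\nu(H+|\ln\nu|)<\infty$. The $M_i$ then have mean zero, and the current $J=\media{Q}/t$ satisfies
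\begin{equation}
J=\Gamma_1\left(T_1-\frac{\media{R_1}}t\right)=\Gamma_2\left(\frac{\media{R_2}}t-T_2\right),\qquad
\frac{\media{Y}}t=\frac{\Gamma}{\Gamma_1\Gamma_2}(J_0-J).
\label{ymean}
\end{equation}
Take $\rho=g=\nu$ in (\ref{second}). Jensen's inequality gives $\media{\ln\mathcal N}\le0$. At $\lambda=-\epsilon$ this is the second law, $J/J_0\ge0$. At $\lambda=0$ we have $\bar\alpha=\Gamma/D$ and $\bar c=\bar\alpha^2J_0\ne0$, and
\begin{equation}
\ln\mathcal N=\phi(x_t)-\phi(x_0)-\bar cY,\qquad\phi=\bar\alpha H+\ln\nu.
\end{equation}
Thus $\bar c\media{Y}\ge0$, which by (\ref{ymean}) means $J/J_0\le1$.

If $J=J_0$, then $\mathcal N=1$ almost surely for each $t$, so $\phi(x_t)-\phi(x_0)=\bar cY$ has finite variation. The martingale part in It\^o's formula must vanish. Since $\nu$ has full support, $G_1\nabla_p\phi=G_2\nabla_p\phi=0$ everywhere. Comparing the drifts then gives
\begin{equation}
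p\cdot\nabla_u\phi-\nabla V\cdot\nabla_p\phi=\bar c\,p\cdot(G_1-G_2)p.
\end{equation}
For $v$ in the range of $G_1+G_2$, the function $\phi$ is invariant under $p\to p+rv$, so the left side is affine in $r$. Hence $v\cdot(G_1-G_2)v=0$ for all such $v$. Both matrices vanish on the orthogonal complement of this range, so $G_1=G_2$. Conversely, $G_1=G_2$ gives $Y=0$ and $J=J_0$.

\medskip\noindent\textbf{Result 3.} \emph{In a regular steady state with $T_1\ne T_2$ we have $0\le J/J_0\le1$. Whatever the potential, $J=J_0$ if and only if the contact is common.}
\medskip

The inequality itself can also be extracted from known bounds on the entropy production \cite{Shiraishi16,Dechant18a}. We have derived it here for the sake of the equality case.

\section{\label{appl}Applications}

\subsection{Bound particle in an anharmonic trap}

Write $\Lambda(\beta_0)=(\ell_-,\ell_+)$. Between the currents $\mu_0'(\ell_-)$ and $\mu_0'(\ell_+)$, Eq.~(\ref{rate}) gives the expression of Refs.~\cite{Visco06,Fogedby11},
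\begin{equation}
F(q)=\frac12\left[\Gamma+\epsilon q-(\lambda_+-\lambda_-)\sqrt{\Gamma_1\Gamma_2T_1T_2+q^2}\right].
\label{fexp}
\end{equation}
Beyond these currents, $F(q)=\mu_0(\ell_\pm)-\ell_\pm q$. In the stationary state, $\beta_0=\Gamma/D$, we have $\Pi(\beta_0)=\Gamma_1T_1\lambda(\lambda+2\beta_0-\beta_1)$. Checking which root equals $\beta_0$, we obtain
\begin{equation}
\ell_+=\begin{cases}\beta_1,&\Gamma_1\ge\Gamma_2,\\ \lambda_+,&\text{otherwise},\end{cases}\qquad
\ell_-=\begin{cases}\beta_1-2\beta_0,&4\beta_0\Gamma_1T_1\ge3\Gamma_1+\Gamma_2,\\ \lambda_-,&\text{otherwise}.\end{cases}
\end{equation}
These are the thresholds found by Visco for the free particle. By Result 2 they hold in every trap, including those with many wells.

The simulations of Ref.~\cite{Fogedby11} used $\Gamma_1=T_1=1$ and $\Gamma_2=T_2=2$, for which $\ell_\pm=\lambda_\pm$. Equation (\ref{fexp}) is therefore exact for all $q$ in the quartic traps studied there. For other parameters it must be corrected by the linear tails.

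\subsection{Anharmonic chains and networks}

Let $T_1\ge T_2$, and start any network in equilibrium with the colder reservoir. Result 1 and Markov's inequality give, at all times,
\begin{equation}
P(Q\ge qt)\le A(\lambda)\,e^{t[\mu_0(\lambda)-\lambda q]},\qquad0<\lambda<\beta_1.
\label{tail}
\end{equation}
If $\Gamma_1\ge\Gamma_2$, the best exponent in (\ref{tail}) is the single particle function $F(q)$ of Result 2 for every $q>J_0$. If $\Gamma_1<\Gamma_2$, the same is true up to $q=\mu_0'(\beta_1)=\Gamma_1\Gamma_2(T_1+T_2)/(\Gamma_2-\Gamma_1)$. In this range no network makes a large current exponentially more likely than a single particle does, and by Result 2 the exponent cannot be improved.

The estimate applies to pinned Fermi-Pasta-Ulam chains and to rotor chains of any length. It also applies to the strongly pinned chains of Ref.~\cite{Hairer09}, where slow energy dissipation obstructs the usual spectral methods.

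\subsection{Harmonic networks}

The linear case provides an independent check. For a harmonic chain with each reservoir on one coordinate, Refs.~\cite{Saito11,Kundu11} give
\begin{equation}
\mu(\lambda)=-\int_{-\infty}^\infty\frac{d\omega}{4\pi}\ln[1-f\,\mathcal T(\omega)],
\end{equation}
where $0\le\mathcal T\le1$ is the transmission coefficient. Inserting this in (\ref{main}) and letting $f\to1$ yields
\begin{equation}
\int_{-\infty}^\infty\frac{d\omega}{4\pi}\ln\frac1{1-\mathcal T(\omega)}\le\min(\Gamma_1,\Gamma_2).
\end{equation}
This is the Bode-Fano limit on broadband matching by a lossless linear circuit \cite{Fano50}. Result 1 may be viewed as a nonlinear extension of it.

Both ends of (\ref{main}) are approached by two particles joined by a spring, with $\Gamma_1=\Gamma_2$. As noted in Ref.~\cite{Fogedby12}, $\mu$ vanishes when the spring is removed, and the single particle result is recovered when the spring becomes stiff.

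\section{\label{disc}Discussion and conclusion}

We have shown that the Derrida-Brunet function plays two roles. For a common contact it is the exact cumulant generating function in any confining potential, and the entire large deviation function is independent of the potential as well. For arbitrary contacts it bounds the cumulant generating function of every Hamiltonian system of the form considered here. The reason is that the deterministic motion conserves both energy and phase space volume, and apart from confinement and time reversal the proofs use nothing else about it. Inertia matters here, since for an overdamped particle $\mu$ does depend on the potential \cite{Fogedby14}.

Some questions remain open. For distinct contacts we have not shown that the limit defining $\mu$ exists, or that a steady state exists. Our initial states have densities, and a sharp initial condition would need a separate argument. Finally, with three or more reservoirs the identities contain several kinetic energy differences, which a single exponent $b$ cannot in general cancel. We do not know the extremal system in that case.

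\end{document}
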